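\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bV}{\mathbb V}
\newcommand{\bK}{\mathbb K}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[Optimal ampleness of CM line bundles]{The optimal range of ampleness of CM line bundles on the moduli space of klt good minimal models with $\kappa=1$}
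\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the CM line bundle of the polarization $A+tK_X$ is ample on the moduli space of polarized klt good minimal models $(X,A)$ of Kodaira dimension one once $t$ exceeds an explicit bound. No normalization is taken, and no assumption is made on the moduli of the fibers. The bound is expressed by the delta invariant of a fiber of the Iitaka fibration. Its constant is optimal in every dimension and for every genus of the base curve: below it, the CM line bundle can have negative degree on a complete curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The base field $\Bbbk$ is algebraically closed of characteristic zero.

\subsection{Background}
Odaka's K-moduli conjecture \cite{Oda} predicts that K-polystable polarized varieties have quasi-projective moduli spaces, polarized by the CM line bundle. Hashizume and Hattori \cite{HH} constructed a separated moduli space of polarized klt good minimal models $(X,A)$ with $\kappa=1$. Its members are K-stable for the polarization $A+tK_X$ when $t\gg0$. Let $\Lambda_{\CM,t}$ be the corresponding CM line bundle.

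Hattori \cite[Theorem 1.2]{Hat} studied the part of this space on which the generic fiber of the Iitaka fibration is a normal point of the moduli of Calabi--Yau varieties. He proved that its seminormalization is quasi-projective, and that $\Lambda_{\CM,t}$ is ample on its normalization for $t\gg0$. This leaves three questions. The first is whether the assumption on the fiber is needed. The second is whether the normalization is needed; on a non-proper space, ampleness does not descend from the normalization \cite{Ko11}. The third is for which $t$ ampleness holds, and in particular whether it holds for all $t\ge0$.

\subsection{Main result}
Fix $d\ge2$ and $u,v,w>0$. Let $M=M_{d,v,u,r,w}$ be the coarse moduli space of \cite{HH}, with its possibly non-reduced structure. Its points are contractions $f\colon(X,A)\to C$ from a $d$-dimensional projective klt variety with an ample line bundle onto a curve, such that
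\[
K_X\sim_\bQ f^*H,\qquad \deg H=u,\qquad (A|_F)^{d-1}=v,\qquad A^d=w,
\]
where $F$ is a fiber. The integer $r$ is a sufficiently divisible multiple of the Cartier index of $K_X$. With $\delta$ denoting the delta invariant, put
\[
\delta(f):=\sup\{\delta(F,A|_F)\mid F\text{ is a klt closed fiber of }f\}.
\]

\begin{thm}\label{thm-rough}
The space $M$ is a quasi-projective scheme. Put
\[
\tau_g:=\begin{cases}
\sqrt{\frac{2d}{d+1}}-1&\text{if }g\ge2,\\[3pt]
\frac{d-1}{4(d+1)}&\text{if }g=1,\\[3pt]
\left(1+\frac1u\right)\left(\sqrt{\frac{2d}{d+1}}-1\right)&\text{if }g=0.
\end{cases}
\]
\begin{enumerate}
\item Let $U\subset M$ be a locally closed subspace whose members satisfy $g(C)=g$ and $\delta(f)\ge\delta>0$. Then $\Lambda_{\CM,t}|_U$ is ample for every rational $t>\tau_g/\delta$.
\item For every $d\ge2$ and $g\ge0$, assertion (1) becomes false for some $u,v,w$ if $\tau_g$ is multiplied by any constant smaller than one.
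\end{enumerate}
\end{thm}

Polarized klt Calabi--Yau varieties of given dimension and volume are bounded \cite[Corollary 1.6]{Bir}, and the delta invariant is lower semicontinuous \cite{BL}. So $\delta(f)$ has a positive lower bound depending only on $d$ and $v$. Hence $\Lambda_{\CM,t}$ is ample on all of $M$ for $t$ above a bound that is independent of $w$, and also of $u$ when $g\ge1$.

For surfaces, $\delta(f)=2/v$. The optimal bounds are then $t>(\frac1{\sqrt3}-\frac12)v$ for $g\ge2$ and $t>v/24$ for $g=1$.

\subsection{Main result in a precise form}
The bound can be refined by taking $w$ into account. Put
\[
a:=\frac{w}{duv},\qquad c_d:=\frac{d-1}{d+1},\qquad
\Psi_g(\delta,a,u):=\begin{cases}
2/\delta-a&\text{if }g\ge2,\\
1/\delta&\text{if }g=1,\\
2(1+u^{-1})/\delta-a&\text{if }g=0.
\end{cases}
\]

\begin{thm}\label{thm-main}
Let $t\ge0$ be rational. Let $U\subset M$ be a locally closed subspace such that every closed point $f\colon(X,A)\to C$ of $U$ satisfies
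\begin{equation}\label{eq-star}
(a+t)^2>c_d\,a\,\Psi_{g(C)}(\delta(f),a,u).
\end{equation}
Then $\Lambda_{\CM,t}|_U$ is ample.
\end{thm}

For example, if $g\ge2$, the CM line bundle of $A$ itself is ample where $\delta(f)>(d-1)uv/w$. The next theorem shows that the whole boundary of the region \eqref{eq-star} is sharp as $u\to\infty$.

\begin{thm}\label{thm-sharp}
Let $d\ge2$ and $g\ge0$. Let $a_0>0$ and $t\ge0$ be rational numbers with
\[
(a_0+t)^2<c_d\,a_0\,\Psi_g(d/2,a_0,\infty).
\]
Then there is a sequence of families of $d$-dimensional polarized klt good minimal models with $\kappa=1$ over a smooth projective curve with the following properties. All members have $g(C)=g$, $v=2$ and $\delta(f)\ge d/2$. Along the sequence, $u\to\infty$ and $a\to a_0$. The CM line bundle of $A+tK_X$ has negative degree on each family.
\end{thm}

\begin{rem}
Optimality here concerns bounds that are uniform in the numerical invariants. We do not determine the range of ampleness on each single component, nor the best dependence on $u$ when $g=0$. We neither use nor prove K-stability in the range \eqref{eq-star}. The case $u<0$, which \cite{Hat} also considers, is not treated.
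\end{rem}

\subsection{Technical core of this paper}
There are two $\bQ$-line bundles $q$ and $\mu$, independent of $t$, such that the CM line bundle is a positive multiple of $\mu+(a+t)^2q$. We show that $\mu+bq$ is ample for $b\gg0$, and weakly positive when $b$ exceeds the right hand side of \eqref{eq-star}.

The first ingredient is a morphism from the bundle of basis type divisors to the KSBA moduli stack. It exists over non-reduced bases. Positivity descends from this bundle by the Hilbert--Mumford criterion. Applied to $X$, this gives quasi-projectivity. Applied to the fibers of $f$, it gives a line bundle on the total space that is weakly positive along a general fiber. This is where $\delta(f)$ enters.

The second ingredient is an inequality of Hodge index type (Theorem \ref{thm-jet}). We evaluate the sections of $mA$ on a thickened finite complete intersection, whose shape is a Newton--Okounkov body. The determinant of this evaluation is a section on the whole base that does not vanish at a prescribed point. The constant $c_d$ comes from Berwald's inequality for concave functions.

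\subsection{Related works}
Viehweg \cite{Vie} proved quasi-projectivity of the moduli of polarized manifolds with semiample canonical class. Jiang \cite{Jia} proved that the normalization of the moduli space of polarized klt good minimal models is quasi-projective in every Kodaira dimension, and that the space itself is so if its non-normal locus is proper. Their polarizations come from Viehweg's ampleness criterion. Fine and Ross \cite{FR} first found families on which a CM line bundle has negative degree.

Several ideas below have earlier sources. Normalizing a polarization by the determinant of its direct image, and the use of cyclic covers, go back to Viehweg \cite{Vie}. Positivity was deduced from GIT semistability by Cornalba and Harris \cite{CH}. Proposition \ref{prop-delta} is a version over arbitrary bases of the nefness thresholds obtained from the delta invariant by Codogni--Patakfalvi \cite{CP} and Xu--Zhuang \cite{XZ}; see \cite{Hat25} for general polarizations. Differentiation in the parameter of a generic point is taken from \cite{EKL}. Numerically, Theorem \ref{thm-jet} is a relative of Bogomolov's inequality; see \cite{Zha} for discriminant inequalities for Deligne pairings.

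\subsection{Structure of the paper}
Section \ref{sec-pre} fixes notation and computes the CM line bundle. Section \ref{sec-wp} proves descent and extension lemmas for weak positivity, and Section \ref{sec-ksba} applies them to the KSBA moduli stack. Section \ref{sec-jet} contains the inequality of Hodge index type. Theorem \ref{thm-main} is proved in Section \ref{sec-ample}, and Theorems \ref{thm-sharp} and \ref{thm-rough} in Section \ref{sec-sharp}.

\section{Preliminaries}\label{sec-pre}

\subsection*{Notations and conventions}
Schemes are of finite type over $\Bbbk$, or localizations of such, and need not be reduced. Stacks are separated Deligne--Mumford stacks of finite type. We identify the $\bQ$-line bundles on a stack with those on its coarse space, and define ampleness accordingly. Line bundles are often written additively. We write $Y^\nu$ for the normalization of $Y_{\rm red}$.

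\subsection{Delta invariant}
Let $L$ be ample on a projective klt variety $Y$. An \emph{$m$-basis type divisor} is $\frac1{mn}\sum_i\{\varsigma_i=0\}$, where $\varsigma_1,\dots,\varsigma_n$ is a basis of $H^0(Y,mL)$. Let $\delta_m$ be the infimum of their log canonical thresholds. Then $\delta(Y,L)=\lim_m\delta_m$ exists and is positive \cite{FO,BJ}. It is lower semicontinuous in $\bQ$-Gorenstein klt families \cite{BL}, so it is bounded away from zero over a base of finite type.

\subsection{The moduli stack}
Let $\cM=\cM_{d,v,u,r,w}$ be the stack of \cite{HH}, as recalled in \cite[\S2.6]{Hat}. It is a separated Deligne--Mumford quotient stack of finite type with coarse space $M$. We write
\[
\pi\colon\cX\xrightarrow{\ f\ }\cC\xrightarrow{\ p\ }\cM
\]
for the universal family, and use the same letters after base change.

By definition, $\omega^{[r]}_\pi$ is invertible, the direct images of its powers are locally free and commute with base change, and $\cC$ is the Proj of their sum. Hence $p$ is a smooth family of curves, and $f$ is flat by the fiberwise criterion. The fibers of $\pi$ and $f$ are Cohen--Macaulay. Put $K:=K_\pi=f^*H$, where $H$ has degree $u$ on the fibers of $p$, and $K_f:=K-f^*K_p$.

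The polarization is given \'etale locally on $\cM$, up to line bundles from the base. For $m\gg0$, the bundle $nmA-\pi^*\det\pi_*\cO(mA)$, where $n$ is the rank of the direct image, is independent of these choices. We may therefore represent the polarization by a $\bQ$-line bundle $A$ on $\cX$.

\subsection{Deligne pairings and the CM line bundle}
Let $h\colon Y\to Z$ be flat and projective with Cohen--Macaulay fibers of pure dimension $n\ge1$. We use the Deligne pairing $\lr{L_0,\dots,L_n}_h$. It is symmetric and multilinear, commutes with base change, and satisfies the projection formulas \cite{Elk,MG}. In the Knudsen--Mumford expansion \cite{KnM}
\begin{equation}\label{eq-KM}
\det Rh_*\cO(mL)=\sum_{i=0}^{n+1}\binom mi\lambda_i,
\end{equation}
the leading coefficient is $\lambda_{n+1}=\lr{L^{n+1}}_h$.

\begin{setup}\label{setup}
Let $D_1,\dots,D_n$ be $h$-very ample line bundles with no higher cohomology on the fibers. For $h=\pi$, we also allow $D_1$ to be the pullback of such a bundle for $p$. Let $\bV\to Z$ be the vector bundle of tuples $(\theta_1,\dots,\theta_n)$ of fiberwise sections of the $D_i$. Let $\bV^\circ$ be the open set over which their zero scheme $\Sigma$ is finite.

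Vanishing on a positive-dimensional subvariety imposes at least two conditions on a very ample linear system. So $\bV\setminus\bV^\circ$ has codimension at least two in every fiber. As $\bV\to Z$ is smooth, sections of line bundles extend uniquely from $\bV^\circ$ to $\bV$, even if $Z$ is non-reduced.

Over $\bV^\circ$, the $\theta_i$ form a regular sequence on each fiber, so $\Sigma$ is finite and flat. The norm of $L|_\Sigma$ is the pullback of $\lr{L,D_1,\dots,D_n}_h$. Thus
\begin{equation}\label{eq-norm}
\det h_*(L|_\Sigma)=\lr{L,D_1,\dots,D_n}_h+\det h_*\cO_\Sigma.
\end{equation}
By the Koszul resolution, $\det h_*\cO_\Sigma$ is the pullback of the line bundle $\det Rh_*\prod_i(1-[D_i^{-1}])$ on $Z$.
\end{setup}

For a family in $\cM$ over a scheme, define
\[
B:=\frac{\lr{A^d}_f}{dv},\qquad q:=\lr{H,H}_p,\qquad
\mu:=2a\lr{H,B}_p-a^2q-\frac{2\lr{A^{d+1}}_\pi}{d(d+1)v}.
\]
The degree of $B$ on the fibers of $p$ is $au$. The class $\mu$ does not change when $A$ is twisted by a $\bQ$-line bundle from the base.

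\begin{lem}\label{lem-CM}
The pullback of $\Lambda_{\CM,t}$ to the base of the family is
\[
\lambda_{\CM,t}=\frac1{2u}\left(q+\frac{\mu}{(a+t)^2}\right).
\]
\end{lem}

\begin{proof}
Let $L$ be a polarization with fiberwise degrees $V=L^d$ and $V'=K\cdot L^{d-1}$. Its CM line bundle \cite[\S2.3]{Hat} is
\[
\frac1V\left(d\lambda_{d+1}-2\lambda_d-\frac{dV'}{(d+1)V}\lambda_{d+1}\right).
\]
It is invariant under scaling $L$, so we may apply Setup \ref{setup} with all $D_i=L$. Shrink $\bV^\circ$ so that $\Sigma$ lies in the smooth locus of $\pi$. The complement still has fiberwise codimension at least two, because the fibers of $\pi$ are normal.

Now $\omega_{\Sigma/\bV^\circ}=(K+dL)|_\Sigma$, and its direct image is dual to $\pi_*\cO_\Sigma$. Hence $2\det\pi_*\cO_\Sigma=-\lr{K+dL,L^d}$. On the other hand, $\det\pi_*\cO_\Sigma=\lambda_d-d\lambda_{d+1}$ by \eqref{eq-KM}. We extend the resulting isomorphism to $\bV$ and restrict it to the zero section. This gives $d\lambda_{d+1}-2\lambda_d=\lr{K,L^d}$.

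For $L=A+tK$ we have $V=duv(a+t)$, $V'=uv$, $\lr{K,L^d}=dv(\lr{H,B}+tq)$, and
\begin{equation}\label{eq-top}
\lr{(A+tK)^{d+1}}=\lr{A^{d+1}}+\binom{d+1}2v\left(2t\lr{H,B}+t^2q\right).
\end{equation}
Substituting these gives the formula.
\end{proof}

\subsection{KSBA moduli}
Let $j$ be a multiple of $r$. Let $\mathcal K$ be the stack of KSBA stable pairs $(Y,\frac1j\Gamma)$ of fixed dimension $n$ and fixed volume, where $\Gamma$ is an effective $\mathbb Z$-divisor, possibly zero \cite[\S\S8.1--8.2]{Ko23}. Its definition involves only the reflexive powers of the log canonical sheaf whose exponent is divisible by $j$. Consequently, a flat family of klt stable pairs over an arbitrary base defines a morphism to $\mathcal K$ whenever $\omega^{[r]}$ is invertible and $\Gamma$ is a relative Cartier divisor.

Let $\varpi\colon\mathcal U\to\mathcal K$ be the universal family and $P$ its relative log canonical class.

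\begin{thm}\label{thm-ksba}
The stacks $\mathcal K$ and $\mathcal U$ are proper with projective coarse spaces \cite{Ko23,KP}. Moreover:
\begin{enumerate}
\item $\lr{P^{n+1}}_\varpi$ is ample \cite[Theorem 1.1]{PX}.
\item $P$ is nef \cite[Theorem 1.11]{Fuj}.
\item $R^n\varpi_*\cO_{\mathcal U}$ is locally free and commutes with base change \cite[Theorem 2.62]{Ko23}. Its dual $\mathcal E$ is nef \cite[Theorem 1.7]{Fuj} when $\Gamma=0$.
\end{enumerate}
\end{thm}

\section{Weak positivity on non-normal schemes}\label{sec-wp}

\begin{de}
A class $L\in\operatorname{Pic}(Y)\otimes\mathbb R$ is \emph{semiample at} a closed point $y$ if it is a non-negative combination of line bundles having a global section that does not vanish at $y$. For a $\bQ$-line bundle, this means that some positive multiple has such a section.

If $Y$ is a quasi-projective scheme, $L$ is \emph{weakly positive at $y$} if $L+\Theta$ is semiample at $y$ for every ample class $\Theta$. It is \emph{weakly positive} if this holds at every closed point.
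\end{de}

We use the following elementary facts.
\begin{enumerate}
\item[(W1)] In each finite-dimensional space of classes, those weakly positive at $y$ form a closed convex cone. Weak positivity is preserved by pullback.
\item[(W2)] Suppose that for each closed point $y$ of a subscheme $U$ there is an ample $\Theta$ with $L-\Theta$ semiample at $y$. Then $L|_U$ is ample. In particular, a weakly positive class plus an ample class is ample.
\item[(W3)] Let $Y'\to Y$ be finite, flat and surjective, where $Y$ may be a stack. If the pullback of a $\bQ$-line bundle $L$ is semiample at all points over $y$, then $L$ is semiample at $y$. Indeed, take the norm of a section vanishing at none of these points.
\item[(W4)] Let $h\colon Y\to Z$ be projective and $\Theta$ ample on $Z$. If $L$ is $h$-ample and weakly positive at $y$, then for every $\epsilon>0$ the class $L+\epsilon h^*\Theta$ is the sum of an ample class and a class weakly positive at $y$.
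\item[(W5)] Let $h$ be as in Setup \ref{setup}, with $Z$ quasi-projective. If $L$ is weakly positive, then so is $\lr{L^{n+1}}_h$.
\end{enumerate}
To see (W5), we may assume by (W1) that $L$ is sufficiently ample. Choose $n+1$ global sections without a common zero on a given fiber. The norm of the last one along $\Sigma$ extends to $\bV$. Pull it back by the section $Z\to\bV$ given by the other $n$.

For a vector bundle $E$ of rank $n$ on a stack $Y$, let $\bB(E)\to Y$ be the bundle of ordered decompositions of $E$ into lines. It is the quotient of the frame bundle by the diagonal torus $T\subset GL_n$, and it is affine over $Y$.

\begin{lem}\label{lem-descent}
Let $L$ be a $\bQ$-line bundle on $Y$ and $L'$ its pullback to $\bB(E)$.
\begin{enumerate}
\item If $L'$ is semiample at all points over $y$, then $L$ is semiample at $y$.
\item If $L'$ is ample, then $L$ is ample.
\end{enumerate}
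\end{lem}

\begin{proof}
(1) Choose finitely many sections of one multiple $mL'$ with no common zero over $y$. View them as $T$-invariant sections of $mL$ on the frame bundle. They generate a finite-dimensional $GL_n$-module $V$ of sections. Evaluation at a frame over $y$ gives a vector $\xi\in V^\vee$, and no translate of $\xi$ vanishes on $V^T$.

Every one-parameter subgroup is conjugate into $T$, so none of them sends $\xi$ to $0$. By the Hilbert--Mumford criterion, some invariant in $\operatorname{Sym}^iV$ with $i>0$ is nonzero at $\xi$. Its image is a $GL_n$-invariant section of $imL$. This is a section on $Y$ that does not vanish at $y$.

(2) Let $Z\subset Y$ be a closed subset not containing $y$. In (1), we can start with sections that vanish over $Z$. Then the resulting section vanishes on $Z$. By noetherianity, finitely many sections of one multiple of $L$ define an injective morphism from the coarse space of $Y$ to a projective space. It is quasi-affine by Zariski's main theorem, so $L$ is ample.
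\end{proof}

The next lemma extends positivity across degenerate fibers. Let $Y$ be a quasi-projective scheme, $U\subset Y$ an open subset, and $\psi\colon U\to T$ a morphism to a projective scheme. Let $\iota\colon\psi^*P\cong L|_U$ be an isomorphism, where $P$ and $L$ are line bundles on $T$ and $Y$. Let $O$ be the local ring of a codimension one point of $Y^\nu$, on a component that meets the preimage of $U$. Then $\psi$ extends to $\operatorname{Spec}O$. We say that $\iota$ \emph{has no poles} if it maps $P\otimes O$ into $L\otimes O$ for all such $O$. This can be tested after an extension of discrete valuation rings. For $\bQ$-line bundles and a stack $T$, we pass to a multiple and to the coarse space.

\begin{lem}\label{lem-extension}
If $P$ is nef and $\iota$ has no poles, then $L$ is weakly positive at every closed point $y\in U$.
\end{lem}

\begin{proof}
Let $\Theta_T$ be an ample line bundle on $T$. Choose an ample line bundle $\Theta$ on $Y$ and a section $\vartheta$ of it such that $y\in Y_\vartheta\subset U$ and $\psi^*\Theta_T$ is trivial on $Y_\vartheta$. Multiply a trivialization by $\vartheta^i$. For $i\gg0$, this gives an isomorphism $\psi^*\Theta_T\cong i\Theta$ on $Y_\vartheta$ with no poles, since only finitely many codimension one points have to be checked.

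For each $n\ge1$, the bundle $nP+\Theta_T$ is ample. Pulling back a section, we obtain a section $\varsigma$ of some $m(nL+i\Theta)$ on $Y_\vartheta$ with $\varsigma(y)\ne0$. It is regular on every component of $Y^\nu$ that meets $Y_\vartheta$.

Take a finite cover of $Y$ by affine charts $\operatorname{Spec}R$ that trivialize the bundles. On each chart, $\varsigma\in R_\vartheta$ satisfies a monic equation over $R$ modulo nilpotents. Hence it is integral over $R$, and $R[\varsigma]$ is a finite $R$-module. So there is an integer $b$ such that $\vartheta^b\varsigma^k$ lifts to $R$ for all $k$ and all charts. The kernel of the restriction from $Y$ to $Y_\vartheta$ is killed by a fixed power of $\vartheta$. After increasing $b$, independently of $k$, the lifts therefore glue.

Thus $km(nL+i\Theta)+b\Theta$ is semiample at $y$ for all $k$. Let $k\to\infty$ and then $n\to\infty$.
\end{proof}

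We check the absence of poles by the following standard property of stable limits.

\begin{lem}\label{lem-limit}
Let $R$ be a discrete valuation ring essentially of finite type over $\Bbbk$. Let $Y$ be Cohen--Macaulay, flat and projective over $R$, with generic fiber a klt stable pair $(Y_\eta,\Delta_\eta)$. Let $(Y',\Delta')$ be its stable model over an extension $R'$, and let $\varsigma\in H^0(Y',n(K_{Y'/R'}+\Delta'))$, where $n\Delta'$ is integral.
\begin{enumerate}
\item Suppose that $Y$ is normal. Then $\varsigma$ is a regular section of the pullback of $\omega_{Y/R}^{\otimes n}$ at the generic points of the closed fiber of $(Y_{R'})^\nu$.
\item If $\Delta'=0$ and $n=1$, then $\varsigma\in H^0(Y_{R'},\omega_{Y_{R'}/R'})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y''=(Y_{R'})^\nu$. The pair $(Y',\Delta'+Y'_0)$ is log canonical, and the closed fiber $Y'_0$ is Cartier. So every component of $Y''_0$ has non-negative discrepancy over $(Y',\Delta')$. Hence $\varsigma$ is a regular section of $nK_{Y''/R'}$ along these components.

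Both assertions now follow from the trace map from $\omega_{Y''/R'}$ to $\omega_{Y_{R'}/R'}=\omega_{Y/R}\otimes R'$. In (1), note that $\omega_{Y/R}$ is invertible in codimension one.
\end{proof}

\section{Positivity from the KSBA moduli}\label{sec-ksba}

In this section, we twist $A$ by a $\bQ$-line bundle from $\cM$ so that $\lr{A^{d+1}}_\pi=0$. For a $\pi$-ample line bundle $\cL$, put $W(\cL):=\pi_*(\omega_\pi\otimes\cL)$. The sheaf $\omega_\pi$ is flat and commutes with base change, because the fibers are Cohen--Macaulay. By Kawamata--Viehweg vanishing, $W(\cL)$ is locally free and commutes with base change.

\begin{prop}\label{prop-qp}
Let $T\ge0$ be rational and $\cL=m(A+TK)$, with $m$ sufficiently large and divisible. Let $n$ be the rank of $W=W(\cL)$. Then for some rational $\epsilon>0$, the class
\[
\Bigl\langle\bigl(K+\epsilon(K+\cL-\tfrac1n\pi^*\det W)\bigr)^{d+1}\Bigr\rangle_\pi
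\]
is ample on $\cM$. In particular, $M$ is a quasi-projective scheme.
\end{prop}

\begin{proof}
Over $\bB(W)$, let $\varsigma_1,\dots,\varsigma_n$ be local generators of the universal lines. Their $r$-th powers are sections of the line bundle $\omega_\pi^{[r]}\otimes\cL^{\otimes r}$. So $\prod_i\varsigma_i^r$ defines a relative Cartier divisor $\Gamma$ of class $r(n(K+\cL)-\pi^*\det W)$.

By openness of the klt condition and noetherianity, all fibers $(X,\frac1j\Gamma)$ are klt for one sufficiently large multiple $j$ of $r$. They are stable because $K_X$ is nef. We obtain a morphism $\bB(W)\to\mathcal K$.

This morphism is quasi-finite. Indeed, $(X,\Gamma)$ determines the Weil divisors $\{\varsigma_i=0\}$ up to finitely many choices. These determine $\cL|_X$ and the lines. Finally, $\cL|_X$ determines $A|_X$ up to torsion of bounded order in $\operatorname{Pic}X$.

By Theorem \ref{thm-ksba}(1), the displayed class with $\epsilon=rn/j$ is ample on $\bB(W)$. Apply Lemma \ref{lem-descent}(2).
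\end{proof}

A separated Deligne--Mumford quotient stack with quasi-projective coarse space has a finite flat cover by a scheme \cite[Theorem 2.1]{KV}. \emph{Until the end of Section \ref{sec-ample}, we fix such a cover $S\to\cM$ and work with the family $\cX\to\cC\to S$.} The scheme $S$ is finite over $M$, hence quasi-projective.

\begin{prop}\label{prop-delta}
Let $h\colon Y\to Z$ be one of $\pi$, $f$ and $p$. In the last case assume $g\ge1$. Let $n$ be the relative dimension and $L$ an $h$-ample $\bQ$-line bundle of fiberwise volume $V$. Put
\[
L^\natural:=L-\frac{h^*\lr{L^{n+1}}_h}{(n+1)V}.
\]
Suppose that $Y_z$ is a klt closed fiber, and let $0<\gamma<\delta(Y_z,L|_{Y_z})$. Then $K_h+\gamma L^\natural$ is weakly positive at every closed point of $Y_z$.
\end{prop}

\begin{proof}
Take $m$ so large and divisible that $\gamma<\delta_m(Y_z)$ and that $E=h_*\cO(mL)$ is locally free and commutes with base change. Let $n_m$ be its rank. Let $j$ be the least multiple of $r$ with $\gamma_m:=mn_m/j\le\gamma$.

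Put $\bB=\bB(E)$. The product of the universal sections defines $\Gamma\subset Y_\bB$, with class $mn_mL-h^*\det E$. Let $U\subset\bB$ be the open set where the fiber of $(Y_\bB,\frac1j\Gamma)$ is klt. It contains the whole fiber $\bB_z$. As $K_h$ is $h$-nef, these pairs are stable. We obtain $\psi\colon Y_U\to\mathcal U$ and an isomorphism of $\psi^*P$ with the restriction of
\[
L_m:=K_h+\gamma_m\Bigl(L-\frac{h^*\det E}{mn_m}\Bigr).
\]

We claim that this isomorphism has no poles. The morphism $\bB\to S$ is smooth, and $Y_\bB\to S$ is flat with normal fibers. Hence the normalizations of $\bB$ and $Y_\bB$ are their base changes to $S^\nu$. Consider a codimension one point of $(Y_\bB)^\nu$ that is not over $U$, on a component meeting the preimage of $U$. By flatness of $h$, it lies over a codimension one point of $\bB^\nu$. Let $R$ be the local ring of the latter. Then $Y_R$ is normal, and $\Gamma$ restricts to an effective Cartier divisor on it. A multiple of $P$ is globally generated on the stable model. So the claim follows from Lemma \ref{lem-limit}(1).

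By Lemma \ref{lem-extension}, the pullback of $L_m$ to $Y_\bB$ is weakly positive at all points over $Y_z$. Since $Y_\bB\to Y$ is affine, ample classes pull back to ample classes. Lemma \ref{lem-descent}(1) now shows that $L_m$ is weakly positive along $Y_z$. Finally, $L_m\to K_h+\gamma L^\natural$ in a finite-dimensional space of classes, by \eqref{eq-KM}.
\end{proof}

\begin{cor}\label{cor-wp}
The following classes are weakly positive:
\begin{enumerate}
\item $A+TK$ for $T\gg0$, and also $H$ and $q$;
\item $K_p$, if $g\ge1$;
\item $H-\frac1{2u}p^*q$, if $g=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The assertion on $A+TK$ is Proposition \ref{prop-delta} for $\pi$, since the delta invariants of the fibers are bounded away from zero. By (W5), $\lr{(A+TK)^d}_f=dv(B+TH)$ is weakly positive. Letting $T\to\infty$ gives the assertion on $H$. Then (W5) gives the one on $q$.

Next apply Proposition \ref{prop-delta} to $p$ and $H$. Letting $\gamma\to0$ gives (2). If $g=1$, then $K_p$ is the pullback of the Hodge bundle of the Jacobian, which is torsion. This gives (3).
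\end{proof}

The next proposition removes the term $\det W$ from Proposition \ref{prop-qp}. For related results over reduced bases, see \cite{Vie,Jia}.

\begin{prop}\label{prop-det}
If $\cL$ is a $\pi$-ample weakly positive line bundle on $\cX$, then $\det W(\cL)$ is weakly positive.
\end{prop}

\begin{proof}
Let $n$ be the rank of $W=W(\cL)$. Embed $S$ into a projective space by a line bundle $\Theta$, and pull back the $i$-th power map on coordinates. This gives a finite flat cover of $S$ on which $\Theta=i\Theta_i$, with $\Theta_i$ ample. There $\cL+\pi^*\Theta_i$ is ample by (W4), and the associated determinant is $\det W+\frac ni\Theta$. By (W3) and (W1), we may thus assume that $\cL$ is ample.

Fix a closed point $s\in S$. Let $h\colon Y\to S$ be obtained from the cyclic cover of $\cX$ of degree $k\gg0$ defined by a general section of $k\cL$. Then $h$ is flat with Cohen--Macaulay fibers, and
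\[
h_*\omega_h=\bigoplus_{i=0}^{k-1}\pi_*(\omega_\pi\otimes\cL^{\otimes i}).
\]
The fiber $Y_s$ is klt with ample canonical class. So are the fibers over a neighborhood $U$ of $s$. Over $U$, the sheaf $\omega_h^{[r]}$ is the pullback of the line bundle $r(K+(k-1)\cL)$.

We obtain a morphism $U\to\mathcal K$, with zero boundary, under which $\mathcal E$ pulls back to $h_*\omega_h$. The quotient $\bigwedge^nh_*\omega_h\to\det W$ lifts it to a morphism $U\to\bP(\bigwedge^n\mathcal E)$. Under this lift, the nef bundle $\cO(1)$ pulls back to $\det W$.

Let $R$ be the local ring of a codimension one point of $S^\nu$, on a component meeting the preimage of $U$. By Lemma \ref{lem-limit}(2), the generically defined map $\mathcal E\otimes R'\to W\otimes R'$ is regular. So the isomorphism between $\cO(1)$ and $\det W$ has no poles, and Lemma \ref{lem-extension} applies.
\end{proof}

\begin{cor}\label{cor-large}
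The class $\mu+bq$ is ample on $S$ for all $b\gg0$.
\end{cor}

\begin{proof}
In Proposition \ref{prop-qp}, take $T$ so large that $\cL$ is weakly positive. The ample class obtained there has the form $c\lr{(A+T'K)^{d+1}}-c'\det W$, with $c,c',T'>0$. By Proposition \ref{prop-det}, $\lr{(A+T'K)^{d+1}}$ is ample. By \eqref{eq-top}, it is a positive multiple of $\mu+a(a+T')q$. Finally, $q$ is weakly positive.
\end{proof}

\section{An inequality of Hodge index type}\label{sec-jet}

\begin{thm}\label{thm-jet}
Let $s\in S$ be a closed point. Let $H'$ and $G$ be $\bQ$-line bundles on $\cC$ with fiberwise degrees $\deg H'=u$ and $\deg G\ge au$. Suppose that $H'$ is weakly positive along $\cC_s$, and that
\[
N:=A+f^*(G-B)
\]
is weakly positive along one closed fiber $F$ of $\cX_s\to\cC_s$. Then there are real numbers $\eta,\rho$ with $0\le\eta\le\sqrt{c_d}\,a$ and $|\rho|\le\sqrt{c_d}\,\eta$ such that
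\begin{equation}\label{eq-jet}
2a\lr{H',B}+2\rho\lr{H',G}-(a^2+\eta^2)\lr{H',H'}-\frac{2\lr{A^{d+1}}}{d(d+1)v}
\end{equation}
is weakly positive at $s$.
\end{thm}

\begin{proof}
Put $X=\cX_s$.

\emph{Step 1: Reductions.}
Twisting $A$ by a class from $S$ changes neither $N$ nor \eqref{eq-jet}. The statement is also homogeneous under scaling $A$ and $G$ together. So we may assume that $A$ is very ample on $\cX$. Then $H^0(\cX,mA)\to H^0(X,mA)$ is surjective for $m\gg0$.

The permitted pairs $(\eta,\rho)$ form a compact set. By (W1), we may therefore add a small ample class from $S$ to $H'$ and to $G$. Both $H'$ and $N$ are ample over $S$. By (W4), we may now assume that $lH'$ and $lN$ are generated by global sections along $\cC_s$ and $F$ respectively, for some $l>0$. We take $l$ so divisible that $l(G-B)$ is a line bundle and that Setup \ref{setup} applies to
\[
D_1=lf^*H',\qquad D_2=\dots=D_d=lN.
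\]

Choose global sections $\tau_0,\tau_1$ of $lH'$ with no common zero on $\cC_s$. Choose global sections $\sigma_1,\dots,\sigma_d$ of $lN$ with no common zero on $F$. They define a rational map $X\dashrightarrow\bP^1\times\bP^{d-1}$. Over a dense open subset of $\bP^1$, it is a finite morphism of degree $e=l^duv$. Put $x_1=\tau_1/\tau_0$ and $x_i=\sigma_i/\sigma_1$ for $i\ge2$. For $y=(y_1,\dots,y_d)$, put
\[
\theta_1(y)=\tau_1-y_1\tau_0,\qquad\theta_i(y)=\sigma_i-y_i\sigma_1\quad(i\ge2).
\]

\emph{Step 2: A convex body.}
Let the $y_i$ be indeterminates and $\bK=\Bbbk(y)$. The zero scheme of $\theta(y)$ in $X_\bK$ is the generic fiber of the above map. It is a single point $\Sigma$ of degree $e$ over $\bK$. Its local ring is the localization of $\Bbbk(X)[y]$ at the ideal $(x_i-y_i)_i$.

For a nonzero $\varsigma\in H^0(X,mA)\otimes\bK$, expand $\varsigma$ in $\Bbbk(X)[[x-y]]$, using a trivialization of $A$ at the generic point of $X$. Let $\nu(\varsigma)\in\mathbb N^d$ be the lexicographically smallest exponent that occurs. Let $\Lambda_m$ be the set of these values. Clearly $\Lambda_m+\Lambda_{m'}\subset\Lambda_{m+m'}$. We establish three further properties.

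(a) \emph{$\Lambda_m$ is stable under decreasing a coordinate.} The derivation $\partial/\partial y_i$ preserves $H^0(X,mA)\otimes\bK$. If the $i$-th coordinate of $\nu(\varsigma)$ is positive, this derivation lowers it by one and leaves the other coordinates unchanged.

(b) \emph{For a fixed large $m_0$, we have $h^0(X,mA)\le e\,\#\Lambda_m\le h^0(X,(m+m_0)A)$.} The first inequality holds because each graded piece of $\nu$ has dimension at most $e$ over $\bK$. For the second, choose sections $\beta_1,\dots,\beta_e$ of $m_0A$ that give a $\bK$-basis at $\Sigma$. Choose $\varsigma_\alpha$ with $\nu(\varsigma_\alpha)=\alpha$ for each $\alpha\in\Lambda_m$. Then
\begin{equation}\label{eq-indep}
\text{every nontrivial $\bK$-combination of the $\beta_i\varsigma_\alpha$ is nonzero, with value in $\Lambda_m$.}
\end{equation}
Indeed, its value is the least $\alpha$ that appears in it.

(c) \emph{For $\alpha\in\Lambda_m$, we have $\alpha_1=O(m)$ and $\alpha_2+\dots+\alpha_d\le m/l$. For large divisible $m$ and $i\ge2$, the set $\Lambda_m$ contains $m/l$ times the $i$-th unit vector.} The divisor $F_\bK=\{\theta_1=0\}\subset X_\bK$ is integral. A section of value $\alpha$ vanishes to order $\alpha_1$ along it, and intersecting with $A^{d-1}$ bounds $\alpha_1$.

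On $F_\bK$ we have $lA\cong lN$, and the $\sigma_i$ define a finite flat map $F_\bK\to\bP^{d-1}_\bK$ of degree $e$. Its fiber over $(y_2,\dots,y_d)$ is the reduced point $\Sigma$. By (a), there is a section $\varsigma$ of value $(0,\alpha_2,\dots,\alpha_d)$. The norm of $\varsigma^l|_{F_\bK}$ is a nonzero form of degree $me$. Its lexicographically smallest exponent at $(y_2,\dots,y_d)$ is $le(\alpha_2,\dots,\alpha_d)$. This proves the second bound. For the last assertion, lift $\theta_i^{m/l}|_{F_\bK}$ to a section of $mA$ by Serre vanishing.

Let $\Delta$ be the closure of $\bigcup_m\frac lm\Lambda_m$. Write $|\xi|$ for the sum of the coordinates of $\xi$. By (a) and (c), $\Delta$ is a compact convex set of the form
\[
\Delta=\{(\tau,\xi)\mid\xi\in\mathbb R_{\ge0}^{d-1},\ |\xi|\le1,\ 0\le\tau\le\phi(\xi)\},
\]
where $\phi\ge0$ is concave on the whole simplex.

For $m\gg0$, the set $\Lambda_m$ contains $0$ and all unit vectors. So $\#\Lambda_m/m^d\to\operatorname{vol}(\Delta/l)$ by \cite[Proposition 2.1]{LM}. Hence $\Lambda_m$ contains all but $o(m^d)$ of the lattice points of $\frac ml\Delta$. By (b),
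\[
\operatorname{vol}\Delta=\frac{l^dw}{d!\,e}=\frac a{(d-1)!}.
\]
In other words, $\mathbb E[\phi]=a$, where $\mathbb E$ denotes the average over the simplex.

\emph{Step 3: A determinant.}
Fix $m\gg0$. By (a), the monomials with exponent outside $\Lambda_m$ span an ideal. Substituting the universal sections $\theta_i$ into it defines a subscheme $Z\subset\cX\times_S\bV^\circ$. The $\theta_i$ form a fiberwise regular sequence. So $\cO_Z$ has a filtration with quotients $\cO_\Sigma(-\sum_i\alpha_iD_i)$, one for each $\alpha\in\Lambda_m$. Therefore
\[
Q:=\pi_*\cO_Z((m+m_0)A)
\]
is a vector bundle of rank $e\,\#\Lambda_m$ on $\bV^\circ$. By \eqref{eq-norm}, its determinant is the pullback of the line bundle
\[
\Xi_m=\sum_{\alpha\in\Lambda_m}\Bigl(\bigl\langle(m+m_0)A-\textstyle\sum_i\alpha_iD_i,\,D_1,\dots,D_d\bigr\rangle+\Xi'\Bigr)
\]
on $S$, where $\Xi'$ does not depend on $m$.

Choose $\beta\in H^0(\cX,m_0A)$ that is nonzero on $X$. Multiplication by $\beta$ gives a map $\pi_*\cO(mA)\to Q$ on $\bV^\circ$. Consider the $\bK$-point $(s,\theta(y))$ of $\bV^\circ$. There this map is injective, by the definition of $\Lambda_m$. By \eqref{eq-indep}, the global sections of $(m+m_0)A$ span the fiber of $Q$ at this point. Adding suitably chosen ones, we obtain a map
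\[
\pi_*\cO(mA)\oplus\cO^{\oplus n}\longrightarrow Q
\]
of vector bundles on $\bV^\circ$ that is bijective at $(s,\theta(y))$.

Its determinant extends to a section of $\Xi_m-\det\pi_*\cO(mA)$ on $\bV$. Pull it back by $\theta(y^0)\colon S\to\bV$, for a general $y^0\in\Bbbk^d$. The result is a section on $S$ that does not vanish at $s$. Divide by $m^{d+1}$ and let $m\to\infty$. By Step 2 and \eqref{eq-KM}, the class
\begin{equation}\label{eq-int}
\int_\Delta\bigl\langle A-\tau f^*H'-|\xi|N,\ f^*H',\ N^{d-1}\bigr\rangle\,d\tau\,d\xi-\frac{\lr{A^{d+1}}}{(d+1)!}
\end{equation}
is weakly positive at $s$.

\emph{Step 4: Moments.}
We have $\lr{(A-f^*B)^d}_f=0$. By the projection formula, the integrand equals
\[
v\bigl(\lr{H',B}+\ell(\xi)\lr{H',G}-\tau\lr{H',H'}\bigr),\qquad\ell(\xi):=d-1-d|\xi|.
\]
So $2(d-1)!/v$ times \eqref{eq-int} is \eqref{eq-jet}, with $\rho=\mathbb E[\phi\ell]$ and $\eta^2=\mathbb E[\phi^2]-a^2$.

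A direct computation gives $\mathbb E[\ell]=0$ and $\mathbb E[\ell^2]=c_d$. Hence $|\rho|\le\sqrt{c_d}\,\eta$ by the Cauchy--Schwarz inequality. Berwald's inequality \cite{Ber} states that a non-negative concave function on a convex body of dimension $d-1$ satisfies $\mathbb E[\phi^2]\le\frac{2d}{d+1}\mathbb E[\phi]^2$. This gives $\eta^2\le c_da^2$.
\end{proof}

\section{Ampleness of the CM line bundle}\label{sec-ample}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The genus $g$ is locally constant, so we may fix it. Let $x\in U$ be a closed point and $s\in S$ any point over it.

The function $\Psi_g$ is decreasing in $\delta$. As $c_d<1$, the inequality \eqref{eq-star} holds at the value of $\delta$ for which $\Psi_g=a$. We can therefore choose a rational number $0<\gamma<\delta(f_s)$ with
\[
\Psi_g(\gamma,a,u)\ge a\qquad\text{and}\qquad b:=c_d\,a\,\Psi_g(\gamma,a,u)<(a+t)^2.
\]
We claim that $\mu+bq$ is weakly positive at $s$.

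By Proposition \ref{prop-delta} for $f$, the class
\[
A+f^*\Bigl(\frac{H-K_p}\gamma-B\Bigr)
\]
is weakly positive along some fiber of $\cX_s\to\cC_s$. Put $G=(H-K_p)/\gamma$ if $g=0$, and $G=H/\gamma$ if $g\ge1$. The inequality $\Psi_g\ge a$ gives $\deg G\ge au$. By Corollary \ref{cor-wp}(2), $G$ satisfies the hypotheses of Theorem \ref{thm-jet} in all cases.

Suppose first that $g\ne1$, and take $H'=H$. We have $\lr{H,G}=b'q$, where $b'=1/\gamma$ if $g\ge2$ and $b'=(1+u^{-1})/\gamma$ if $g=0$. To check the latter, note that $\lr{K_p,K_p}=0$, since it is pulled back from $BPGL_2$. Also $2H+uK_p$ is pulled back from $S$. Pairing this class with $K_p$ and with $H$ gives $\lr{H,K_p}=-q/u$.

In both cases $\Psi_g=2b'-a$, so $b'\ge a$. The class \eqref{eq-jet} equals $\mu+(2\rho b'-\eta^2)q$. Since $\eta\le\sqrt{c_d}\,a\le\sqrt{c_d}\,b'$, we have
\[
2\rho b'-\eta^2\le2\sqrt{c_d}\,b'\eta-\eta^2\le c_d\,a(2b'-a)=b.
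\]

Suppose now that $g=1$. Take $H'=H-\frac1{2u}p^*q$, as Corollary \ref{cor-wp}(3) allows. Then
\[
\lr{H',H'}=0,\qquad\lr{H',G}=\frac q{2\gamma},\qquad\lr{H',B}=\lr{H,B}-\frac a2q.
\]
So \eqref{eq-jet} equals $\mu+(\rho/\gamma)q$, and $\rho/\gamma\le c_da/\gamma=b$.

As $q$ is weakly positive, the claim follows in every case. By Corollary \ref{cor-large}, $\mu+b''q$ is ample for some $b''>(a+t)^2$. The class $\mu+(a+t)^2q$ is a combination of $\mu+bq$ and $\mu+b''q$ with positive coefficients.

Let $\Theta$ be an ample line bundle on $M$. By Lemma \ref{lem-CM}, for small rational $\epsilon>0$, the pullback of $\Lambda_{\CM,t}-\epsilon\Theta$ is semiample at each of the finitely many points of $S$ over $x$. By (W3), $\Lambda_{\CM,t}-\epsilon\Theta$ is semiample at $x$. The theorem follows from (W2).
\end{proof}

\section{Optimality of the bound}\label{sec-sharp}

Put $n=d-1$. The fibers in our examples are the following double covers.

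\begin{lem}\label{lem-double}
Let $F\to\bP^n$ be the double cover branched along a simple normal crossing divisor $\Pi+\Pi'$, where $\Pi$ is a hyperplane and $\Pi'$ is smooth of degree $2n+1$. Then $\delta(F,\cO(1))\ge(n+1)/2$.
\end{lem}

\begin{proof}
For a polarized klt pair $(Y,\Delta;L)$ of dimension $k$ and a point $y$, let $\bar\delta_y$ be the local delta invariant of \cite{AZ} divided by $k+1$. Suppose that $k\ge2$, and that $E\sim_\bQ L/T$ is a prime divisor through $y$ with $(Y,\Delta+E)$ plt. The expected vanishing order of $L$ along $E$ is $T/(k+1)$. The expected vanishing orders of the refinement of $L$ by $E$ are $k/(k+1)$ times those of $L|_E$. So the adjunction inequality \cite[Theorem 3.2]{AZ} reads
\[
\bar\delta_y(Y,\Delta;L)\ge\min\{1/T,\ \bar\delta_y(E,\operatorname{Diff}_E\Delta;L|_E)\}.
\]
On a smooth curve, $\bar\delta_y=(1-\operatorname{mult}_y\Delta)/\deg L$. We must show that $\bar\delta_y(F)\ge1/2$ for all $y$. This is clear if $n=1$, so let $n\ge2$.

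If $y$ is not over $\Pi$, cut repeatedly by general hyperplanes through its image. They are transversal to the branch divisor. We arrive at a smooth irreducible curve of degree two with no boundary, and the bound follows.

If $y$ is over $\Pi$, first take for $E$ the reduced preimage of $\Pi$. Then $T=2$, $E\cong\bP^{n-1}$, and the different is $\frac12\Pi'|_\Pi$. Cutting by general hyperplanes through $y$, we arrive at a line whose boundary has coefficient at most $1/2$ at $y$. The bound follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
\emph{Step 1: Construction.}
Choose a smooth family $p\colon\cC\to S$ of curves of genus $g$ over a smooth projective curve, with a section $O$, as follows. For $g=0$, take $\mathbb F_1$ and its negative section. For $g\ge2$, take $C\times C$ and the diagonal. For $g=1$, take $C\times\bP^1$ and a constant section.

Let $\Phi$ be a fiber of $p$. Put $J=O-(O^2)\Phi$ if $g\ne1$, and $J=O+\Phi$ if $g=1$. Put $\zeta=da_0/2$. The hypothesis forces $\zeta<1$. Both $J$ and $J_\zeta:=J-(1-\zeta)O$ are nef, and $J^2>0$. The ratio $J_\zeta^2/J^2$ equals $\zeta(2-\zeta)$ if $g\ne1$, and $\zeta$ if $g=1$. So the hypothesis reads
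\begin{equation}\label{eq-hyp}
(\zeta+dt/2)^2J^2<c_dJ_\zeta^2.
\end{equation}

By Fujita's vanishing theorem, there is a divisor $D_0$ on $\cC$ whose sum with any nef divisor is very ample. For large divisible $l$, put
\[
D=2lJ_\zeta+2D_0,\qquad R=2l(1-\zeta)O.
\]
Let $\varrho$ be a section with divisor $R$. Let $\bP=\bP_\cC(\cO^{\oplus n}\oplus\cO(D))$, with tautological class $\xi$ and coordinates $x_1,\dots,x_n\in H^0(\xi)$ and $z\in H^0(\xi-D)$. Take a general $Q\in H^0(\bP,2n\xi+D+R)$. Let $\cX\to\bP$ be the double cover branched along
\[
\mathcal B=\Bigl\{z\Bigl(\varrho\sum_ix_i^{2n+1}+zQ\Bigr)=0\Bigr\}\sim2d\xi+R-D.
\]
Since $K_{\bP/\cC}=-d\xi+D$, the map $f\colon\cX\to\cC$ satisfies
\[
K_{\cX/S}=f^*H,\qquad H=K_p+lJ+D_0.
\]
Put $A=\xi+f^*D_0$. It is ample over $S$, and $v=2$.

\emph{Step 2: Every fiber $\cX_s$ is klt.}
The coefficients of $Q$ are sections of sums of two very ample divisors. Such bundles separate $2$-jets.

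At a point with $z\ne0$, the $2$-jet of the equation of $\mathcal B_s$ is therefore arbitrary as $Q$ varies. Being a singular point with degenerate Hessian imposes $d+2$ conditions, while $\dim\bP=d+1$. So $\mathcal B_s$ and $\cX_s$ have only nodes there. At a point with $z=0$ and $\varrho\ne0$, the divisor $\mathcal B$ has simple normal crossings relative to $\cC$.

It remains to treat the points with $z=\varrho=0$. Let $\bP^n\subset\bP_s$ be the fiber over $O\cap\cC_s$. On it, $\frac12\mathcal B$ restricts to $\{z=0\}+\frac12\{Q=0\}$.

Suppose that $n\ge2$. Vanishing of a $2$-jet on $\{z=0\}\cong\bP^{n-1}$ imposes $\binom{n+1}2>n$ conditions. So $Q|_{\bP^{n-1}}$ has multiplicity at most two everywhere, for every $s$. Hence $(\bP^{n-1},\frac12\{Q=0\})$ is lc. By inversion of adjunction, applied twice, $(\bP_s,\frac12\mathcal B_s+\bP^n)$ is lc near $\bP^{n-1}$. Since $(\bP_s,\frac12\mathcal B_s)$ is klt away from $\bP^n$, it is klt here as well.

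Suppose that $n=1$. The same argument works at the points where $Q\ne0$. At the other points, generality of $Q$ gives $\partial Q/\partial\tau\ne0$, where $\tau$ is a local coordinate on $\cC_s$. As $\varrho$ vanishes to order at least three, $\mathcal B_s$ has a reduced triple point with tangent cone $z^2(\alpha\tau+\beta z)$, where $\alpha\ne0$. So $\cX_s$ has a Du Val singularity of type $D$.

Thus all $\cX_s$ are klt. The family is Gorenstein, and its plurigenera are constant because $u=\deg H>\max\{0,2g-2\}$. So it defines a morphism to $\cM_{d,2,u,r,w}$. By generic smoothness, the general fiber of each $\cX_s\to\cC_s$ is as in Lemma \ref{lem-double}. Hence $\delta(f_s)\ge d/2$.

\emph{Step 3: The degree.}
The relation $\xi^{n+1}=\xi^nD$ gives $B=D/d+D_0$ and $A^{d+1}=2D^2+O(l)$. As $l\to\infty$, we get
\[
H/l\to J,\qquad B/l\to\tfrac2dJ_\zeta,\qquad u\to\infty,\qquad a=\deg B/u\to a_0.
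\]
The class $J_\zeta-\zeta J$ is a multiple of $\Phi$, so its square is zero. Therefore
\[
\frac{d^2}{4l^2}\deg\mu\longrightarrow2\zeta\,J\cdot J_\zeta-\zeta^2J^2-(1+c_d)J_\zeta^2=-c_dJ_\zeta^2.
\]
Also $\frac{d^2}{4l^2}(a+t)^2\deg q\to(\zeta+dt/2)^2J^2$. By \eqref{eq-hyp} and Lemma \ref{lem-CM}, $\deg\lambda_{\CM,t}<0$ for all large divisible $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rough}]
Quasi-projectivity is Proposition \ref{prop-qp}. For $b>0$, elementary calculus gives
\[
\max_{0\le a\le2b}\left(\sqrt{c_da(2b-a)}-a\right)=\left(\sqrt{1+c_d}-1\right)b,\qquad
\max_{a\ge0}\left(\sqrt{c_dab}-a\right)=\frac{c_db}4.
\]
So $t>\tau_g/\delta$ implies \eqref{eq-star}, and (1) follows from Theorem \ref{thm-main}.

For (2), let $0<c<1$, $\delta=d/2$ and $\tau=\lim_{u\to\infty}\tau_g$. Choose a rational $t$ with $c\tau/\delta<t<\tau/\delta$. By the same two identities, some rational $a_0>0$ satisfies the hypothesis of Theorem \ref{thm-sharp}. The resulting families have $t>c\tau_g/\delta$ once $u$ is large. The CM line bundle $\Lambda_{\CM,t}$ is not ample on their images in the moduli space.
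\end{proof}

\end{document}
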